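\documentclass[11pt,aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\en{\end{equation}}
\def\tr{\mathrm{tr}}
\def\sumint{\hbox{$\sum$}\!\!\!\!\!\!\int}
\def\med{\mathrm{med}}
\def\MS{\overline{\mathrm{MS}}}
\def\bE{{\bf E}}
\def\bB{{\bf B}}
\def\bn{{\bf n}}
\def\bg{{\bf g}}
\def\bw{{\bf w}}
\def\bp{{\bf p}}
\def\bk{{\bf k}}
\def\bx{{\bf x}}

\begin{document}

\title{Free energy of CPT-even Lorentz-violating QED to all orders in the breaking coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the free energy of massless Lorentz-violating QED through order $e^3$, at finite temperature and chemical potential, for independent CPT-even coefficients $c_{\mu\nu}$, $d_{\mu\nu}$ and $(k_F)_{\mu\nu\lambda\rho}$. The result is exact in these coefficients, which are subject only to explicit positivity conditions, and it includes anisotropy and birefringence. The two-loop term is an average over photon modes of two functions of the refractive index, both obtained from a single one-dimensional integral. The previously known two-loop result is the case in which all fields share one light cone. When the cones differ, the equation of state departs from $\rho=3P$ already at order $e^2$.
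\end{abstract}

\maketitle

\section{Introduction}

A basic signature of Lorentz symmetry breaking is that different particles have different limiting speeds \cite{CG}. In the QED sector of the standard model extension \cite{SME}, this effect is described by the dimensionless CPT-even coefficients $c_{\mu\nu}$, $d_{\mu\nu}$ and $k_F$. Their contribution to the thermodynamics of a hot plasma is not suppressed by any inverse power of the temperature.

Most thermal studies of these coefficients concern free fields. Ideal gases were treated in \cite{CM}. The photon gas was studied for particular forms of $k_F$ in \cite{Cas}, and to second order in a general $k_F$ in \cite{EG}. In Dirac materials, where fermions and photons also have different speeds, the running of the speeds was found in \cite{IN}, and thermal effects of the instantaneous Coulomb interaction were examined in \cite{SD}. For Lorentz-invariant QED much more is known. The terms of order $e^2$ and $e^3$ go back to \cite{AP}, the terms $e^4$ and $e^5$ were obtained in \cite{CP,AZ,Par}, and recent work deals with order $e^6$ \cite{e6}.

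The closest earlier work is that of Gomes, Mariz, Nascimento, Petrov, Santos and da Silva \cite{Gomes}, who obtained the two-loop pressure
\be\label{old}
P=\frac{11\pi^2}{180}T^4(1+\kappa)^3-\frac{5e^2}{288}T^4(1+\kappa)^2 .
\en
They take $c_{\mu\nu}=\kappa u_\mu u_\nu$, with $u_\mu=(1,0,0,0)$, and tie $d_{\mu\nu}$ and $k_F$ to it so that the photon and both chiralities have the same speed $1/(1+\kappa)$. Such a common light cone can be removed by a change of coordinates \cite{KM}. Indeed, to all orders the pressure of that model is $(1+\kappa)^{-1}$ times the pressure of ordinary QED with temperature $(1+\kappa)T$ and squared charge $e^2/(1+\kappa)$. To our knowledge, the two-loop free energy with dynamical photons has not been calculated when the light cones differ.

Here we carry out this calculation, and add the ring term, without expanding in the Lorentz-violating coefficients. We allow all nineteen components of $k_F$, a separate cone for each chirality of each flavor, and chemical potentials. The two-loop diagram then no longer reduces to products of one-loop integrals. We evaluate it by combining an expansion in photon modes with a position-space form of the fermion loop, of the kind used by Arnold and Zhai \cite{AZ}.

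Section~\ref{model} defines the model and the allowed range of coefficients. Section~\ref{fe} derives the pressure, and our main result is Eq.~(\ref{main}). Section~\ref{lim} gives limiting cases and checks, Sec.~\ref{ne} gives numerical values for small Lorentz violation, and Sec.~\ref{su} is a summary.

\section{CPT-even QED at high temperature}\label{model}

As in \cite{Gomes}, we neglect masses and other dimensionful coefficients and keep the terms that preserve chirality. The Lagrangian is
\be\label{L}
{\cal L}=\tfrac12\bE\cdot\varepsilon\bE+\bE\cdot\chi\bB-\tfrac12\bB\cdot\nu\bB
+\sum_{\rm flavors}i\bar\psi\left(\gamma^\mu+c^{\mu\rho}\gamma_\rho+d^{\mu\rho}\gamma_5\gamma_\rho\right)D_\mu\psi .
\en
The real $3\times3$ matrices $\varepsilon-1$, $\nu-1$ and $\chi$ are the matrices $\kappa_{DE}$, $\kappa_{HB}$ and $\kappa_{DB}$ that parametrize $k_F$ \cite{KM}. The first two are symmetric. The photon energy density is $\frac12(\bE\cdot\varepsilon\bE+\bB\cdot\nu\bB)$.

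Each flavor consists of two Weyl fields with the same charge and chemical potential. We label the Weyl fields by $f$, and denote their charges by $e_f=O(e)$ and their chemical potentials by $\mu_f$. We assume that the matrix multiplying $iD_t$ is positive. A constant redefinition of the spinor then gives
\be
{\cal L}_f=\psi_f^\dagger\left(iD_t-\bw_f\cdot\bp-\boldsymbol\sigma\cdot U_f\bp\right)\psi_f,\qquad \bp=-i{\bf D},
\en
with a real tilt vector $\bw_f$ and a real matrix $U_f$. A thermal state requires positive excitation energies in the rest frame of the plasma, so we impose
\be\label{pos1}
\varepsilon>0,\qquad \nu>0,\qquad W_f\equiv U_f^TU_f-\bw_f\bw_f^T>0 .
\en

We next attach a frame to each Weyl field. Omitting the label $f$, define
\be
\bg=W^{-1}\bw,\qquad M=\left(\frac{W}{1+\bw\cdot\bg}\right)^{1/2},\qquad \Omega=\frac1{\det M}.
\en
Note that $|M\bg|^2=\bw\cdot\bg/(1+\bw\cdot\bg)<1$. The determinant of the Weyl operator is
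\be\label{det}
(\omega-\bw\cdot\bp)^2-|U\bp|^2=(1+\bw\cdot\bg)\left[\omega^2-|M(\bp+\omega\bg)|^2\right].
\en
In the coordinates $t'=t+\bg\cdot\bx$, $\bx'=M^{-1}\bx$, this operator therefore differs from the standard one by a Lorentz transformation and a scale factor. Both are removed by a constant $GL(2,\mathbb C)$ redefinition of the spinor. The change of coordinates leaves frequencies, and hence $T$ and $\mu_f$, unchanged.

In this frame the photon Lagrangian again has the form (\ref{L}), with new matrices $\varepsilon_f,\chi_f,\nu_f$. They are read off by substituting
\be
\bE=M^{-1}\bE',\qquad \bB=\Omega M\bB'-\bg\times\bE
\en
and dividing by $\Omega$. The matrix $\nu_f$ is always positive. Our last assumption is $\varepsilon_f>0$, that is,
\be\label{pos2}
\bE\cdot\varepsilon\bE-2\bE\cdot\chi(\bg_f\times\bE)-(\bg_f\times\bE)\cdot\nu(\bg_f\times\bE)>0\qquad\text{for all }\bE\neq0 .
\en
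Conditions (\ref{pos1}) and (\ref{pos2}) define an open set of coefficients containing ordinary QED. For untilted cones, (\ref{pos2}) follows from (\ref{pos1}), whatever the speeds, anisotropies and birefringence.

For each direction $\bn$ in the frame of $f$ there are two positive-frequency photon modes, $j=1,2$, with $\bk=s_j\omega\bn$. Their refractive indices $s_j>0$ and amplitudes solve Maxwell's equations,
\be\label{modes}
\bB_j=s_j\,\bn\times\bE_j,\qquad
\varepsilon_f\bE_j+\chi_f\bB_j=-s_j\,\bn\times(\nu_f\bB_j-\chi_f^T\bE_j).
\en
We choose real amplitudes with $\bE_i\cdot\varepsilon_f\bE_j+\bB_i\cdot\nu_f\bB_j=2\delta_{ij}$. The components of $\bE_j$ along and across $\bn$ are denoted by $E_{j\parallel}$ and $E_{j\perp}$, and the average over directions by $\langle\cdots\rangle_{\bn}$.

\section{The free energy}\label{fe}

We expand the pressure, which is minus the grand canonical free energy density, as $P=P_0+P_2+P_3+O(e^4)$, at fixed Lorentz-violating coefficients and fixed $\mu_f/T$. The vacuum energy is dropped. As usual, a static background neutralizes any net charge and removes the tadpole diagrams \cite{KG}. We shall use
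\be
\xi=\frac{\mu}{\pi T},\qquad b=\frac7{360}+\frac{\xi^2}{12}+\frac{\xi^4}{24},\qquad Z_n=\frac{\zeta'(-n)}{\zeta(-n)} .
\en

\subsection{One-loop contribution}

By (\ref{det}), the fermion and antifermion states with energy below $\omega$ fill an ellipsoid of volume $\frac{4\pi}3\omega^3\Omega_f$ in momentum space. A photon branch fills the volume $\frac{4\pi}3\omega^3\langle\bar s_j^{\,3}\rangle_{\bn}$, where $\bar s_j$ are the indices computed from $\varepsilon,\chi,\nu$ in the plasma frame. Each density of states is thus a constant multiple of the usual one, and
\be\label{P0}
P_0=\frac{\pi^2T^4}{90}\left\langle\bar s_1^{\,3}+\bar s_2^{\,3}\right\rangle_{\bn}+\pi^2T^4\sum_f\Omega_fb_f .
\en

\subsection{Two-loop contribution}

We use Euclidean momenta $K=(K_0,\bk)$, with $q=|K_0|$ and $k=|\bk|$. The symbol $\sumint dK$ means $T\sum_{K_0}\int d^3k/(2\pi)^3$ with $K_0=2\pi lT$, $l\in\mathbb Z$. For fermions we write $\sumint\{dP\}$, with frequencies $(2l+1)\pi T+i\mu$.

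\subsubsection{Reduction to scalar sum-integrals}

The two-loop diagram is $-\frac12$ times the sum-integral of the photon self-energy contracted with the free photon propagator. It contains one fermion loop, so each $f$ can be treated in its own frame. The photon propagator is symmetric in its indices, so the antisymmetric, parity-odd part of the loop drops out. What remains is half of the usual self-energy of a Dirac field, which for unit charge is
\be\label{Pi}
\Pi_{\mu\rho}=2\sumint\{dP\}\left[\frac{(2P+K)_\mu(2P+K)_\rho+K^2\delta_{\mu\rho}-K_\mu K_\rho}{P^2(P+K)^2}-\frac{2\delta_{\mu\rho}}{P^2}\right].
\en
With $D^f$ the photon propagator in the frame of $f$, we obtain
\be\label{P2a}
P_2=-\frac14\sum_fe_f^2\,\Omega_f\sumint dK\left(\frac{\Lambda^2}{K^2}\right)^{\delta}\Pi_{\mu\rho}D^f_{\mu\rho}.
\en

Two subdivergences must be removed. The vacuum polarization is subtracted in the $\MS$ scheme at the scale $\Lambda$, which renormalizes $\varepsilon,\chi,\nu$. The fermion self-energy is regulated analytically \cite{Speer} by the factor shown in (\ref{P2a}), and its pole at $\delta=0$ is subtracted, which renormalizes $c_{\mu\nu}$ and $d_{\mu\nu}$. The latter counterterm multiplies a one-loop diagram that does not depend on $\delta$, so it just cancels the pole of (\ref{P2a}). The regulator preserves gauge invariance, and also Lorentz invariance when that is present. All coefficients below are renormalized in this way unless stated otherwise.

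For a tilted cone, the change of frame in (\ref{P2a}) includes an imaginary shift of each spatial momentum, by $iK_0\bg$ for the photon. No singularity is crossed in this shift. The left side of (\ref{pos2}) is concave in $\bg$, so the photon energy is positive for every time coordinate $t+\tau\bg\cdot\bx$ with $0\le\tau\le1$. In each of these frames the propagator, in the gauge $A_0=0$, has poles only at real frequencies. The same holds for the fermion propagator because $|M\bg|<1$. Finally, $\Pi$ and the regulator are analytic for $|\mathrm{Im}\,\bk|<q$ in the frame of $f$, as Eqs.~(\ref{pimed}) and (\ref{G}) will show. The photon mode $K_0=0$ is not shifted.

Let ${\cal E}$ be the Euclidean electric field. Gauge and rotational invariance of (\ref{Pi}) give
\be
A^*_\mu\Pi_{\mu\rho}A_\rho=\pi_\parallel|{\cal E}_\parallel|^2+\pi_\perp\left(|{\cal E}_\perp|^2+|\bB|^2\right),
\en
where $\Pi_{00}=k^2\pi_\parallel$ and $\Pi_{\mu\mu}=K^2(\pi_\parallel+2\pi_\perp)$. The functions $\pi_\parallel$ and $\pi_\perp$ depend only on $q$ and $k$.

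We therefore need only the free correlators of field strengths. Consider a field component whose amplitude in the mode $(j,\bn)$ is $O_j$. This mode has $\omega=k/s_j$ and enters the field operator with the factor $\sqrt{\omega/2}$. It contributes $\frac12\omega O_j^2/(\omega\mp iK_0)$ to the operator correlator at momentum $\pm k\bn$. Under the angular average these two terms add up to $O_j^2Y_{s_j}$, where
\be
Y_s=\frac{k^2}{k^2+s^2q^2}.
\en
There is also a contact term. A source ${\bf J}\cdot\bE$ in the Lagrangian changes the Hamiltonian density by $-{\bf J}\cdot\bE+\frac12{\bf J}\cdot\varepsilon_f^{-1}{\bf J}$. Since ${\cal E}=\pm i\bE$, the correlator of ${\cal E}$ is $\varepsilon_f^{-1}$ minus the operator correlator of $\bE$. Using $\bB_j^2=s_j^2E_{j\perp}^2$, we find
\be\label{contr}
\langle\Pi_{\mu\rho}D^f_{\mu\rho}\rangle_{\bn}=\frac{\pi_\parallel+2\pi_\perp}3\,\tr\,\varepsilon_f^{-1}
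-\sum_j\left\langle\left[\pi_\parallel E_{j\parallel}^2+(1-s_j^2)\pi_\perp E_{j\perp}^2\right]Y_{s_j}\right\rangle_{\bn}.
\en
Because $Y_0=1$, the whole diagram is determined by the two functions
\be\label{S}
S_X(s)=\frac1{T^4}\sumint dK\left(\frac{\Lambda^2}{K^2}\right)^{\delta}\pi_XY_s,\qquad X=\parallel,\perp,
\en
taken at $\delta\to0$ with the pole removed.

\subsubsection{The fermion loop}

We split $\pi_X=\pi^{\rm vac}+\pi_X^\med$, with the standard vacuum part
\be
\pi^{\rm vac}=\frac1{12\pi^2}\left(\ln\frac{\Lambda^2}{K^2}+\frac53\right).
\en
Let $\bar n(p)$ be the mean of the particle and antiparticle Fermi distributions. Set $z=q+ikx$, and let $\langle\cdots\rangle$ denote the average over $x\in[-1,1]$. The frequency sum in (\ref{Pi}) gives
\begin{align}
\Pi^\med_{\mu\mu}&=\frac4{\pi^2}\int_0^\infty dp\,p\,\bar n\;\mathrm{Re}\left(1-K^2L\right),\nonumber\\
\Pi^\med_{00}&=\frac2{\pi^2}\int_0^\infty dp\,p\,\bar n\;\mathrm{Re}\left\{1-\left[(q+2ip)^2+k^2\right]L\right\},\label{cut}
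\end{align}
where
\be
L=\left\langle\frac1{K^2+2ipq+2pkx}\right\rangle=\frac i{2p}\left\langle\frac1{z+2ip}-\frac1z\right\rangle .
\en
The last equality follows by doing the $x$ integrals and factorizing the argument of the logarithm. We now use the elementary identities
\be
K^2\left\langle\frac1{z^2}\right\rangle=1,\qquad
k^2\left\langle\frac{1-x^2}{z^2}\right\rangle=2-2q\left\langle\frac1z\right\rangle,\qquad
K^2\left\langle\frac1z\right\rangle=q+k^2\left\langle\frac{1-x^2}z\right\rangle,
\en
the third with $q$ replaced by $q+2ip$. With $\Delta=z^{-2}-(z^2+4p^2)^{-1}$, the two real parts in (\ref{cut}) become $K^2\langle\Delta\rangle$ and $k^2\langle(1-x^2)\Delta\rangle$. Hence
\be\label{pimed}
\pi_\parallel^\med=\frac1{4\pi^2}\left\langle(1-x^2)G(z)\right\rangle,\qquad
\pi_\perp^\med=\frac1{8\pi^2}\left\langle(1+x^2)G(z)\right\rangle,
\en
with $G=8\int_0^\infty dp\,p\,\bar n\,\Delta$. Inserting $2p\Delta=\int_0^\infty dr\,e^{-zr}(2pr-\sin2pr)$ and integrating over $p$, we get
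\be\label{G}
G(z)=2\pi T\int_0^\infty dr\,e^{-zr}h(2\pi Tr),\qquad
h(u)=\frac{\cos\xi u}{\sinh u}-\frac1u+\frac{1+3\xi^2}6\,u .
\en

At small $u$ one has $h=bu^3+O(u^5)$. For large $K$ this implies, with $\cos\theta=q/|K|$,
\be\label{tail}
\pi_\parallel^\med\simeq\frac{16\pi^2bT^4}{K^4},\qquad \pi_\perp^\med\simeq\frac{16\pi^2bT^4}{K^4}\cos2\theta .
\en
For small $K$ both functions are $O(K^{-2})$. Their integrals over $\bk$ thus converge, and the static mode is the limit $q\to0^+$.

\subsubsection{The sum-integrals}

For the vacuum part of (\ref{S}), the substitution $k=qt$ and analytic continuation in $\alpha$ give
\be
\sumint dK\,\frac{Y_s}{(K^2)^{\alpha}}=\frac T{\pi^2}(2\pi T)^{3-2\alpha}\zeta(2\alpha-3)J(\alpha),\qquad
J(\alpha)=\int_0^\infty\frac{t^4\,dt}{(t^2+s^2)(1+t^2)^\alpha}.
\en
Writing $t^4/(t^2+s^2)=t^2-s^2+s^4/(t^2+s^2)$, we find
\be\label{J0}
J(0)=\frac\pi2s^3,\qquad J'(0)=\pi\left[\frac13+s^2-s^3\ln(1+s)\right].
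\en
The contribution of $\pi^{\rm vac}$ to either $S_X$ is therefore
\be\label{R}
R(s)=\frac1{180}\left[\frac13+s^2+s^3\left(\frac56+Z_3+\ln\frac{\Lambda}{2\pi T(1+s)}\right)\right].
\en

For the medium part we integrate over $\bk$ first. The functions $\langle e^{-ikxr}\rangle$ and $\frac32\langle(1-x^2)e^{-ikxr}\rangle$ are the Fourier transforms of a unit mass spread uniformly over the sphere and over the ball of radius $r$. Also, $Y_s$ is the transform of $\delta^3(\bx)-s^2q^2e^{-sq|\bx|}/(4\pi|\bx|)$. With $\sigma=sqr$, Parseval's identity gives
\be
\int\!\frac{d^3k}{(2\pi)^3}Y_s\langle e^{-ikxr}\rangle=-\frac{\sigma^2e^{-\sigma}}{4\pi r^3},\qquad
\int\!\frac{d^3k}{(2\pi)^3}Y_s\langle(1-x^2)e^{-ikxr}\rangle=\frac{(1+\sigma)e^{-\sigma}}{2\pi r^3}.
\en
The exponentials combine with that of (\ref{G}) into $e^{-(1+s)qr}$. For $q=2\pi T|l|$ we thus have
\be\label{kint}
\int\!\frac{d^3k}{(2\pi)^3}\,\pi_X^\med Y_s=T^3\,{\cal D}_X\int_0^\infty\frac{du}{u^3}\,h(u)\,e^{-a|l|u},
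\en
where
\be\label{D}
{\cal D}_\parallel=1-s\,\partial_a,\qquad {\cal D}_\perp=-\tfrac12\left(1-s\,\partial_a+s^2\partial_a^2\right),
\en
and $a$ is always set equal to $1+s$ after differentiating.

We write the sum over $l$ as the integral over $l$ plus the difference between sum and integral. The difference converges without a regulator, and contributes to $S_X$
\be\label{diff}
{\cal D}_X\int_0^\infty\frac{du}{u^3}\,h(u)\left(\coth\frac{au}2-\frac2{au}\right).
\en
In the integral over $l$ we write the regulator as $(\Lambda/q)^{2\delta}(\cos\theta)^{2\delta}$. Without the last factor, the integral of the exponential is $2\Gamma(1-2\delta)(au)^{2\delta-1}(\Lambda/2\pi T)^{2\delta}$. Adding and subtracting $be^{-u}$ from $h/u^3$, we obtain, as $\delta\to0$,
\be\label{int}
{\cal D}_X\left\{\frac{2b}a\left[\frac1{2\delta}+\ln\frac{a\Lambda}{2\pi T}\right]+\frac2a\int_0^\infty\frac{du}u\left[\frac{h(u)}{u^3}-be^{-u}\right]\right\}.
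\en

The remaining factor $(\cos\theta)^{2\delta}=1+2\delta\ln\cos\theta+\dots$ matters only where it multiplies the ultraviolet pole. By (\ref{tail}), it adds to $S_\parallel$ and $S_\perp$, respectively,
\be\label{conv}
\frac{8b}\pi\int_0^{\pi/2}d\theta\,\sin^2\theta\;Y_s\ln\cos\theta\;\{1,\ \cos2\theta\}
=\frac{4b}\pi\left\{J'(2),\ 2J'(3)-J'(2)\right\},
\en
where we have put $t=\tan\theta$. These quantities follow from (\ref{J0}) and the recurrence
\be
J(\alpha-1)-(1-s^2)J(\alpha)=\frac{3\sqrt\pi}8\,\frac{\Gamma(\alpha-5/2)}{\Gamma(\alpha)} .
\en
It gives $J(2)=\frac\pi4{\cal D}_\parallel a^{-1}$ and $2J(3)-J(2)=\frac\pi4{\cal D}_\perp a^{-1}$. The combination $\tilde J=J'+2J\ln2$ obeys the same recurrence, with right sides $4\pi/3$, $-3\pi/4$ and $-9\pi/32$ at $\alpha=1,2,3$. Consequently,
\be
\tilde J(2)=-\frac\pi4\lambda(s),\qquad
(1-s^2)\left[2\tilde J(3)-\tilde J(2)\right]=\frac\pi4\left[\frac94-(1+s^2)\lambda(s)\right],
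\en
where
\be\label{lam}
\lambda(s)=\frac1{1-s^2}+\frac{4s^3}{(1-s^2)^2}\ln\frac{1+s}2=\frac98+\frac{s-1}{24}+O\!\left((s-1)^2\right).
\en

We now add (\ref{R}), (\ref{diff}), (\ref{int}) and (\ref{conv}), and remove the pole. The integrals over $u$ and the terms proportional to ${\cal D}_Xa^{-1}$ combine into one function,
\be\label{Phi}
\Phi(a)=\frac{2b}a\ln\frac{a\Lambda}{4\pi T}+\int_0^\infty du\left[\frac{h(u)}{u^3}\coth\frac{au}2-\frac{2b\,e^{-u}}{au}\right],
\en
in which the integral converges absolutely. For $F_\parallel=S_\parallel$ and $F_\perp=(1-s^2)S_\perp$ we arrive at
\begin{align}
F_\parallel(s)&=R(s)+\Phi-s\Phi'-b\,\lambda(s),\nonumber\\
F_\perp(s)&=(1-s^2)\left[R(s)-\tfrac12\left(\Phi-s\Phi'+s^2\Phi''\right)\right]+b\left[\tfrac94-(1+s^2)\lambda(s)\right],\label{F}
\end{align}
with $\Phi$ and its derivatives taken at $a=1+s$. In the first term of (\ref{contr}) the function $\Phi$ cancels:
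\be\label{C}
F_\parallel(0)+2F_\perp(0)=\frac1{180}+\frac{3b}2=\frac{5+18\xi^2+9\xi^4}{144}.
\en
Equations (\ref{P2a}), (\ref{contr}), (\ref{F}) and (\ref{C}) determine $P_2$.

\subsection{Ring contribution}

The term of order $e^3$ comes from static photons with $k\sim eT$ \cite{KG}. We compute it in the plasma frame. A constant $A_0$ shifts the chemical potentials, and a constant ${\bf A}$ has no effect. At zero momentum the only nonzero component of the static self-energy is therefore the $00$ component,
\be
m_D^2=\sum_fe_f^2\frac{\partial^2P_0}{\partial\mu_f^2}=\frac{T^2}6\sum_fe_f^2\,\Omega_f\left(1+3\xi_f^2\right).
\en
Static fermion loops are analytic at small $\bk$, since the fermionic frequencies do not vanish. Further terms in the self-energy carry at least one power of $k/T\sim e$. Like the induced photon vertices, they do not contribute at order $e^3$.

The static Euclidean Lagrangian is $\frac12{\cal E}\cdot\varepsilon{\cal E}\pm i{\cal E}\cdot\chi\bB+\frac12\bB\cdot\nu\bB$, with ${\cal E}$ along $\bn$ and $\bB$ across it. Integrating out $\bB$ gives $D_{00}=1/(\varepsilon_*k^2)$, where
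\be\label{estar}
\varepsilon_*(\bn)=\bn\cdot\varepsilon\bn+(\chi^T\bn)_\perp\cdot\nu_\perp^{-1}(\chi^T\bn)_\perp ,
\en
and $\nu_\perp$ is the restriction of the form $\nu$ to the plane orthogonal to $\bn$. The rings with two or more insertions then sum to
\be
P_3=-\frac T2\int\frac{d^3k}{(2\pi)^3}\left[\ln\left(1+\frac{m_D^2}{\varepsilon_*k^2}\right)-\frac{m_D^2}{\varepsilon_*k^2}\right]
=\frac{Tm_D^3}{12\pi}\left\langle\varepsilon_*^{-3/2}\right\rangle_{\bn}.
\en

Collecting the three contributions, we conclude that for all coefficients satisfying (\ref{pos1}) and (\ref{pos2}),
\begin{align}
\frac P{T^4}={}&\frac{\pi^2}{90}\left\langle\bar s_1^{\,3}+\bar s_2^{\,3}\right\rangle_{\bn}+\pi^2\sum_f\Omega_fb_f
-\sum_f\frac{e_f^2\Omega_f}{1728}\left(5+18\xi_f^2+9\xi_f^4\right)\tr\,\varepsilon_f^{-1}\nonumber\\
&+\sum_f\frac{e_f^2\Omega_f}4\sum_{j=1,2}\left\langle E_{j\parallel}^2F_\parallel(s_j)+E_{j\perp}^2F_\perp(s_j)\right\rangle_{\bn}\nonumber\\
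&+\frac1{12\pi}\Bigg[\sum_f\frac{e_f^2\Omega_f}6\left(1+3\xi_f^2\right)\Bigg]^{3/2}\left\langle\varepsilon_*^{-3/2}\right\rangle_{\bn}+O(e^4).\label{main}
\end{align}
In the second line the modes are those of Eq.~(\ref{modes}) in the frame of $f$, and the functions (\ref{F}) are taken at $\xi=\xi_f$. This line vanishes when all fields share one light cone, because then $s_j=1$ and $E_{j\parallel}=0$, while $F_\perp(1)=0$.

\section{Limiting cases and checks}\label{lim}

\subsection{Rotationally invariant theory}

Take one flavor of charge $e$ whose two chiralities have speed $v$, with scalar $\varepsilon$ and $\nu$ and with $\chi=0$. The photon speed is $v_\gamma=\sqrt{\nu/\varepsilon}$. Then $\Omega_f=v^{-3}$, $\varepsilon_f=v\varepsilon$, $E_{j\perp}^2=1/\varepsilon_f$ and $s=v/v_\gamma$, so that
\be\label{iso}
\frac P{T^4}=\frac{\pi^2}{45v_\gamma^3}+\frac{2\pi^2b}{v^3}
+\frac{e^2}{\varepsilon v^4}\left[F_\perp(s)-\frac{5+18\xi^2+9\xi^4}{288}\right]
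+\frac1{12\pi}\left[\frac{e^2(1+3\xi^2)}{3\varepsilon v^3}\right]^{3/2}.
\en
For $v=v_\gamma=\varepsilon=1$ this is the known pressure of QED, including its dependence on $\mu$ \cite{AP,KG}. For $v=v_\gamma=1/(1+\kappa)$, $\varepsilon=(1+\kappa)^2$ and $\mu=0$, its terms through order $e^2$ are Eq.~(\ref{old}). At $s=1$ vacuum photon decay gives way to vacuum Cherenkov radiation \cite{CG}. Equations (\ref{lam}) and (\ref{Phi}) show that (\ref{iso}) is nevertheless analytic there.

The explicit scale dependence follows from (\ref{R}) and (\ref{Phi}):
\be\label{scale}
\frac{\partial F_\parallel}{\partial\ln\Lambda}=\frac{s^3}{180}+2b\,\frac{1+2s}{(1+s)^2},\qquad
\frac{\partial F_\perp}{\partial\ln\Lambda}=(1-s^2)\left[\frac{s^3}{180}-b\,\frac{1+3s+4s^2}{(1+s)^3}\right].
\en
The pressure (\ref{iso}) is thus independent of $\Lambda$, for all $\mu$ and to this order, precisely when
\be
\frac{dv}{d\ln\Lambda}=-\frac{e^2}{6\pi^2\varepsilon}\,\frac{1+2s+s^2-4s^3}{(1+s)^2},\qquad
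\frac{dv_\gamma}{d\ln\Lambda}=\frac{e^2}{12\pi^2\varepsilon}\,\frac{1-s^2}s .
\en
These are the flow equations obtained in vacuum in \cite{IN}, up to a common factor $v_\gamma^2$ in the normalization of $e^2$. This checks the logarithms in $F_\perp$ for every $s$.

\subsection{Closed forms}

Equation (\ref{Phi}) can be rewritten as
\be
\Phi(a)=\lim_{y\to0}\left\{\int_0^\infty du\,u^{y-3}h(u)\coth\frac{au}2+\frac{2b}a\left[\gamma_E-\frac1y+\ln\frac{a\Lambda}{4\pi T}\right]\right\}.
\en
For $T\to0$ at fixed $\mu$, the integral reduces to the Mellin transform of a cosine. One finds
\be
T^4\Phi(a)\to\frac{\mu^4}{12\pi^4a}\left(\ln\frac{a\Lambda}{4|\mu|}+\frac{25}{12}\right),\qquad T^4b\to\frac{\mu^4}{24\pi^4},\qquad T^4R\to0 .
\en
Both functions (\ref{F}) are therefore elementary in cold dense matter.

For $\mu=0$, put $\beta_n=\Gamma(y-n)\zeta(y-n)$ and $\varphi_n=2(1-2^{n-y})\beta_n$. By analytic continuation the integral equals $N(a)-2a^{3-y}\beta_3+\frac13a^{1-y}\beta_1$, where $N(a)=\int_0^\infty du\,u^{y-3}\coth(au/2)/\sinh u$. Integration by parts gives
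\begin{align}
N(1)&=2(y-3)\beta_3,& N'(2)&=\tfrac14\left[\varphi_1-(y-2)(y-3)\varphi_3\right],\nonumber\\
N(2)&=(y-3)\varphi_3,& N''(2)&=\tfrac13(1-y)N'(2).
\end{align}
Expanding in $y$, and writing $\ell=\ln(\Lambda/2\pi T)+2Z_1-Z_3$, we obtain
\begin{align}
180\,S_\parallel(0)&=7\ln\frac\Lambda{4\pi T}+5+5Z_1+2Z_3,\label{S0}\\
180\,S_\parallel(1)&=\frac{25}4\ell-13\ln2+\frac{29}{16},\qquad
180\,S_\perp(1)=-\frac52\ell+\frac92\ln2+\frac{193}{48}.\label{S1}
\end{align}
By (\ref{C}), Eq.~(\ref{S0}) gives the limit of instantaneous Coulomb interaction, $v\ll v_\gamma$, in which $P_2=-e^2T^4S_\parallel(0)/(2\varepsilon v^4)$.

\subsection{Comparison with dimensional regularization}

The values (\ref{S1}) can be checked without $\Phi$. At $s=1$ all propagators share one light cone, and two-loop sum-integrals are known to factorize \cite{fact}. In $d=3-2\eta$ spatial dimensions, let $I_B$ and $I_F$ be the bosonic and fermionic sum-integrals of a single propagator:
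\be
I_B=\frac{T^2}{12}\left[1+2\eta\left(\ln\frac\Lambda{4\pi T}+1+Z_1\right)+\dots\right],\qquad I_F=(2^{2\eta-1}-1)I_B .
\en
The three-propagator sum-integral with the squared frequency of one line in the numerator equals $(d-2)/(d-3)$ times the product of the $I$'s of the other two lines. From (\ref{Pi}), the unsubtracted counterparts of $T^4S_\parallel(1)$ and $T^4S_\perp(1)$ are then
\begin{align}
\sumint dK\,\frac{\Pi_{00}}{K^2}&=2\left(\frac1\eta-1\right)I_F(I_F-2I_B),\nonumber\\
\sumint dK\,\frac{k^2\Pi_{\mu\mu}-K^2\Pi_{00}}{2K^4}&=\left(\frac2\eta-8+O(\eta)\right)I_FI_B .
\end{align}
The photon and fermion $\MS$ counterterms multiply free energy densities in $d$ dimensions. They add, respectively,
\be
-\frac{T^4}{360\eta}\left[1+2\eta\left(\ln\frac\Lambda{4\pi T}+1+Z_3\right)\right]\left\{1+\frac{21}4r_F,\ \ 1-\eta-\frac72r_F\right\},
\en
where $r_F=1-\frac27\eta\ln2$ marks the fermion terms. The sums are finite and agree with (\ref{S1}), except that
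\be\label{MSbar}
\frac{29}{16}\to\frac{25}8,\qquad \frac{193}{48}\to3 .
\en

These differences are exactly the change of scheme in the fermion counterterm. In $d$ dimensions, the angular averages of the tails (\ref{tail}) in the two integrands are proportional to the free fermion energy density times $(d-1)/(d+1)$ and $(d-1)(d+5)/[(d+1)(d+3)]$. The radial integral gives $1/\eta+1$ in place of $1/\delta$. In the fermion terms $\ln\Lambda$ is therefore shifted by $\frac14$ and $\frac7{24}$. The resulting changes, $\frac{21}4\cdot\frac14=\frac{21}{16}$ and $-\frac72\cdot\frac7{24}=-\frac{49}{48}$, are those in (\ref{MSbar}). This confirms the finite parts of both functions at $s=1$.

\section{Numerical estimates}\label{ne}

Consider an electron-positron plasma at $\mu=0$ with small, but otherwise general, coefficients. The pressure is a rotational scalar, so only their isotropic parts enter at first order, and $d_{\mu\nu}$ cancels between the two chiralities. Define
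\be
\kappa_e=c^{00}+\tfrac13c^{jj},\qquad \kappa_\gamma=\tfrac16\tr(\varepsilon-\nu),\qquad \bar e^{\,2}=\frac{6e^2}{\tr(\varepsilon+\nu)},
\en
so that the mean speeds are $v=1-\kappa_e$ and $v_\gamma=1-\kappa_\gamma$. Expanding (\ref{iso}) and passing to the $\MS$ scheme by (\ref{MSbar}), we find
\begin{align}
\frac P{T^4}={}&\frac{\pi^2}{180}(11+21\kappa_e+12\kappa_\gamma)-\frac{5\bar e^{\,2}}{288}(1+4\kappa_e-\kappa_\gamma)\nonumber\\
&-\frac{\bar e^{\,2}}{36}(\kappa_e-\kappa_\gamma)\left(\ell-\frac95\ln2-\frac65\right)
+\frac{\bar e^{\,3}}{36\sqrt3\,\pi}\left(1+\frac92\kappa_e-\frac32\kappa_\gamma\right).\label{lin}
\end{align}
With $Z_1\approx1.9851$ and $Z_3\approx0.6454$, the bracket containing $\ell$ is approximately $\ln(\Lambda/2\pi T)+0.877$.

Because of the logarithm, $P$ is not a constant times $T^4$, in contrast to (\ref{old}). The energy density $\rho=T\partial P/\partial T-P$ satisfies
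\be\label{trace}
\rho-3P=\frac{\bar e^{\,2}}{36}(\kappa_e-\kappa_\gamma)T^4 ,
\en
whereas in massless QED with a single light cone this quantity begins at order $e^4$. For coefficients of any size, dimensional analysis gives $\rho-3P=-\partial P_2/\partial\ln\Lambda$ at this order, which is explicit by (\ref{main}) and (\ref{scale}).

For $\bar e^{\,2}/4\pi=1/137$ and $\Lambda=2\pi T$, the change relative to the free value $\rho_0=11\pi^2T^4/60$ is
\be
\frac{\rho-\rho_0}{\rho_0}\approx-2.4\times10^{-3}+2.99\,\kappa_\gamma+1.90\,(\kappa_e-\kappa_\gamma).
\en
The first two terms reproduce the estimate of \cite{Gomes}. The second amounts to a change in the unit of length, and has meaning only relative to another sector, such as neutrinos or gravity. The third measures Lorentz violation within QED itself. We do not convert it into a nucleosynthesis bound, since that would also require the electron mass and the modified weak rates.

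\section{Summary}\label{su}

Equation (\ref{main}) gives the pressure of massless CPT-even QED through order $e^3$, at finite temperature and chemical potential. It is exact in $c_{\mu\nu}$, $d_{\mu\nu}$ and $k_F$ throughout the region defined by (\ref{pos1}) and (\ref{pos2}). It contains the two-loop result of \cite{Gomes} as the case of a common light cone, and it agrees with the known running of the speeds and with a separate calculation in dimensional regularization.

A mismatch of the light cones enters the two-loop term through the two functions (\ref{F}), and changes the equation of state at order $e^2$, as in (\ref{trace}). Fermion masses, the order $e^4$, and tilts large enough to violate (\ref{pos2}) remain to be treated.

\begin{thebibliography}{99}

\bibitem{CG} S. Coleman and S. L. Glashow, Phys. Rev. D {\bf 59}, 116008 (1999).

\bibitem{SME} D. Colladay and V. A. Kosteleck\'y, Phys. Rev. D {\bf 58}, 116002 (1998); V. A. Kosteleck\'y, C. D. Lane and A. G. M. Pickering, Phys. Rev. D {\bf 65}, 056006 (2002).

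\bibitem{CM} D. Colladay and P. McDonald, Phys. Rev. D {\bf 70}, 125007 (2004).

\bibitem{Cas} R. Casana, M. M. Ferreira Jr. {\it et al.}, arXiv:0907.1924; arXiv:0910.3709.

\bibitem{EG} C. A. Escobar and M. A. G. Garcia, arXiv:1505.00069.

\bibitem{IN} H. Isobe and N. Nagaosa, arXiv:1205.2427, Eqs.~(9) and (10).

\bibitem{SD} F. Setiawan and S. Das Sarma, arXiv:1509.05067.

\bibitem{AP} I. A. Akhiezer and S. V. Peletminskii, Sov. Phys. JETP {\bf 11}, 1316 (1960).

\bibitem{CP} C. Corian\`o and R. R. Parwani, Phys. Rev. Lett. {\bf 73}, 2398 (1994).

\bibitem{AZ} P. Arnold and C. Zhai, Phys. Rev. D {\bf 50}, 7603 (1994); {\bf 51}, 1906 (1995).

\bibitem{Par} R. R. Parwani, Phys. Lett. B {\bf 334}, 420 (1994); C. Zhai and B. Kastening, Phys. Rev. D {\bf 52}, 7232 (1995).

\bibitem{e6} A. K\"arkk\"ainen {\it et al.}, arXiv:2610.13873; T. Gorda and S. Majumder, arXiv:2610.10771.

\bibitem{Gomes} M. Gomes, T. Mariz, J. R. Nascimento, A. Yu. Petrov, A. F. Santos and A. J. da Silva, arXiv:0910.4560.

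\bibitem{KM} V. A. Kosteleck\'y and M. Mewes, Phys. Rev. D {\bf 66}, 056005 (2002).

\bibitem{KG} J. I. Kapusta and C. Gale, {\it Finite-Temperature Field Theory: Principles and Applications} (Cambridge University Press, 2006).

\bibitem{Speer} E. R. Speer, J. Math. Phys. {\bf 9}, 1404 (1968).

\bibitem{fact} A. I. Davydychev and Y. Schr\"oder, arXiv:2210.10593; A. I. Davydychev, P. Navarrete and Y. Schr\"oder, arXiv:2312.17367; L. Gil, J. L\'opez Miras and A. Moreno-S\'anchez, arXiv:2605.06775.

\end{thebibliography}

\end{document}
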